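\documentclass[a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[british]{babel}
\usepackage{amssymb,enumitem}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{eg}[defn]{Example}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}{\mathtt{S}}
\newcommand{\alt}{\mathtt{A}}
\newcommand{\cyc}{\mathtt{C}}
\newcommand{\dih}{\mathtt{D}}
\newcommand{\ind}{\mathrel{\downarrow}}

\begin{document}

\title{Generalised sharp $k$-transitivity via trees of $k$-sets}
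\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Theta\leq\sym_k$. An action is \emph{sharply $\Theta$-transitive} when it has one orbit on $k$-sets and the stabiliser of a $k$-set acts on that set as $\Theta$. De la Nuez Gonz\'alez and Sullivan proved that such an action on an infinite set exists exactly when $\Theta$ is robust, and that a finitely generated virtually free group then suffices. We give a short, elementary proof. We make a free group act regularly on $k$-sets, compatibly with $\Theta$, by growing a forest. One explicit word replaces the small cancellation argument, and no normal forms are needed.

The same construction gives their existence theorem for sharply $k$-homogeneous actions on Fra\"iss\'e structures, and removes a transitivity hypothesis from it.
\end{abstract}

\maketitle

\section{Introduction}

Call an action \emph{$k$-sharp} if only the identity fixes $k$ distinct points. The following two variants of sharp $k$-transitivity are studied by de la Nuez Gonz\'alez and Sullivan in \cite{dS25}. We write $\kk=\{0,\dots,k-1\}$.

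\begin{defn}
Let $\Theta\leq\sym_k$. An action of $G$ on a set is \emph{sharply $\Theta$-transitive} if all $k$-sets lie in one orbit, and the action on a $k$-set of its setwise stabiliser is isomorphic to $\kk\curvearrowleft\Theta$.
\end{defn}

\begin{defn}
An action of $G$ by automorphisms of a relational structure $M$ is \emph{sharply $k$-homogeneous} if every isomorphism between $k$-element substructures of $M$ is induced by exactly one element of $G$.
\end{defn}

\subsection{Background: actions on sets}

Sharp $\sym_k$-transitivity is ordinary sharp $k$-transitivity, which Tits \cite{Tit52} showed to be impossible on infinite sets for $k\geq4$. Rips, Segev and Tent \cite{RST17} found the first non-split sharply $2$-transitive groups. Tent and Ziegler \cite{TZ16} rebuilt such groups from partial actions, and Tent \cite{Ten16} treated $k=3$ in this way. These two constructions spend an unused generator whenever two tuples have to be put in the same orbit, so their groups are infinitely generated.

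The difficulty overcome in \cite{dS25} is to manage with finitely many generators. There, tuples are joined along long small cancellation words, and sharpness is verified by analysing how reduced words in an iterated HNN extension cross the new arcs \cite[Sections 4--6]{dS25}. We know of no other proof of Theorem \ref{A} below. For earlier constructions of actions of free groups by finite approximation, see \cite{BM03}.

\subsection{Background: actions on structures}

Cameron \cite{Cam90} asked which Fra\"iss\'e structures with strong amalgamation have sharply $k$-homogeneous actions. Macpherson \cite{Mac96} constructed such actions on $(\Q,<)$ and found an obstruction for $k=4$. The results of \cite{dS25} rest on the stationary independence relations (SIRs) of \cite{TZ13}, their asymmetric version (SWIRs) from \cite{Li19}, and the repulsive automorphisms of Kaplan and Simon \cite{KS19}.

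\subsection{Main result for actions on sets}

\begin{defn}[\cite{dS25}]
For $\Omega\leq\sym_k$, let $N_\Omega$ be the set of points of $\kk$ with non-trivial stabiliser in $\Omega$. A group $\Theta\leq\sym_k$ is \emph{robust} if, for every $\Omega\leq\Theta$, no non-empty $\Omega$-invariant subset of $N_\Omega$ has size divisible by $|\Omega|$.
\end{defn}

Our main purpose is to give a simple proof of \cite[Theorem A]{dS25}.

\begin{thmx}\label{A}
Let $k\geq1$ and $\Theta\leq\sym_k$. Some group acts sharply $\Theta$-transitively on an infinite set if and only if $\Theta$ is robust. In that case, some finitely generated non-abelian virtually free group does so.
\end{thmx}

We use the same group as \cite{dS25}, but write it as $\Theta\ltimes F$, where $F$ is free and $\Theta$ permutes a basis of $F$. It is then enough that $F$ act regularly on $k$-sets, that is, that the Schreier graph of $F$ on $k$-sets be a tree. We build this tree as a union of finite forests, joining two components by a word
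\[
a^{m}\,b\,a^{-m}\,b^{-1}\,a^{-n}.
\]
Each unwanted edge created by a join leads into a dead end: one point of its $k$-set can only continue along $a^{-m}$, and another cannot travel that far.

\subsection{Main result for actions on structures}

The construction also runs inside a structure, and gives the other existence theorem of that paper, \cite[Theorem D]{dS25}.

\begin{thmx}\label{B}
Let $M$ be a relational Fra\"iss\'e structure with strong amalgamation, and let $k\geq1$. In each case below, a finitely generated non-abelian virtually free group acts sharply $k$-homogeneously on $M$.
\begin{enumerate}[label=(\Roman*)]
\item $M$ has a SWIR and its $k$-element substructures are rigid. Here, and in particular for $(\Q,<)$, every finitely generated non-abelian free group will do.
\item $M$ has a SIR, and either $k=2$, or $k=3$ and only finitely many isomorphism types of $3$-element substructures have automorphism group $\sym_3$.
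\item $M$ is the random tournament and $k=3$.
\item $M$ is the betweenness or circular order reduct of $(\Q,<)$; or $M$ is the separation reduct and $k$ is odd or equal to $2$.
\item $M$ is the generic $k$-hypertournament and $3\leq k\leq5$.
\end{enumerate}
For even $k\geq4$, no group acts sharply $k$-homogeneously on the separation reduct.
\end{thmx}

For $k=3$, case (II) differs from \cite[Theorem D]{dS25} in two ways. We do not assume that $M$ is transitive, as conjectured in \cite[Section 13]{dS25}. We do state the finiteness condition, which is implicit in the detailed version \cite[Theorem 12.2]{dS25} and is necessary (Remark \ref{finite}). That detailed version also prescribes particular groups and makes Baire category assertions. We do not address those refinements.

\subsection{Structure of the paper}

Sections \ref{s:not}--\ref{s:sets} prove Theorem \ref{A} from scratch; the key step is Proposition \ref{join}. Sections \ref{s:swir}--\ref{s:main} are needed only for Theorem \ref{B}. They assume Fra\"iss\'e's theorem \cite[Chapter 7]{Hod93} and the elementary properties of SWIRs listed in Section \ref{s:swir}.

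\section{Notation and conventions}\label{s:not}

Groups and partial maps act on the right. We write $G_A$ for the setwise stabiliser of $A$. A \emph{translate} of an object is its image under an element of $\Theta$.

Graphs have directed, labelled edges. Paths may cross edges in either direction, and loops and multiple edges count as cycles. A finite group of automorphisms of such a tree fixes a vertex: it preserves the centre of the finite subtree spanned by an orbit, and it cannot reverse an edge.

\section{Robust groups}

Necessity in Theorem \ref{A} follows from the next proposition, since a sharply $\Theta$-transitive action is $k$-sharp and has at most $k!$ orbits on $k$-tuples of distinct points. The argument is a condensed form of \cite[Proposition 3.1]{dS25}, which goes back to \cite{Mac96}.

\begin{prop}\label{nec}
Let $G$ act $k$-sharply on an infinite set $U$, with finitely many orbits on $k$-tuples of distinct points. Then $G_A$ is a robust permutation group on $A$ for every $k$-set $A$.
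\end{prop}
\begin{proof}
Let $\Omega\leq G_A$. By sharpness, $\Omega$ is finite, and so is the set $N$ of points of $U$ with non-trivial stabiliser in $\Omega$. Suppose that $Z\subseteq A\cap N$ is $\Omega$-invariant of size $d|\Omega|$, where $d\geq1$. Let $E$ consist of $A\setminus Z$ and $d-1$ free $\Omega$-orbits outside $A$, so that $|E|=k-|\Omega|$.

Fix orderings of $E$ and $\Omega$. For $x\notin E\cup N$, let $t_x$ be the $k$-tuple listing $E$ and then $(x\omega)_{\omega\in\Omega}$. Infinitely many $t_x$ lie in one orbit, so there are $x_0$ and infinitely many $g\in G$ taking $t_{x_0}$ to some $t_x$. Each such $g$ fixes $E$ pointwise. It commutes with $\Omega$ on the $k$-set $E\cup x_0\Omega$, hence everywhere by sharpness, and so it permutes $N$. Two of these elements therefore agree on $E\cup Z$. As $|E\cup Z|\geq k$, this contradicts sharpness.
\end{proof}

As in \cite{dS25}, a subgroup $\Omega$ is \emph{docile} if $N_\Omega\neq\kk$. The trivial group is docile. Robustness enters the construction only through the following lemma.

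\begin{lem}\label{match}
Let $\Theta$ be robust, and let $X\supseteq\kk$ be a $\Theta$-set which is free outside $\kk$. If $\Omega\leq\Theta$ preserves a $k$-set $B\neq\kk$ in $X$, then $\Omega$ is docile, $N_\Omega\subseteq B$, and there is an $\Omega$-equivariant bijection $\kk\to B$ fixing $N_\Omega$ pointwise.
\end{lem}
\begin{proof}
Put $N=N_\Omega$. Both $\kk\setminus N$ and $B\setminus N$ are unions of free $\Omega$-orbits. Hence $|\Omega|$ divides $|B\setminus N|-|\kk\setminus N|=|N\setminus B|$, and robustness gives $N\subseteq B$. So $\kk\setminus N$ and $B\setminus N$ are free $\Omega$-sets of equal size, and are isomorphic. They are non-empty because $B\neq\kk$.
\end{proof}

\begin{eg}\label{ex}
If $|N_\Omega|<|\Omega|$ for all $\Omega\leq\Theta$, then $\Theta$ is robust. This holds whenever non-identity elements fix at most one point. Examples are $\cyc_k$, the dihedral group $\dih_k$ for odd $k$, the group $\alt_4$, and the group generated by the order-reversing permutation of $\kk$. It also holds for $\alt_5$, whose subgroups of orders $1,2,3,4,5$ have $|N_\Omega|=0,1,2,1,0$. For even $k\geq4$, the group $\dih_k$ has a reflection with two fixed points and is not robust.
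\end{eg}

\section{Extending partial actions on sets}\label{s:ext}

Fix a robust $\Theta\leq\sym_k$ and a set $\D$ of representatives for the conjugacy classes of its docile subgroups. For each $\Omega\in\D$, take two transitive $\Theta$-sets with base points $a_\Omega$ and $b_\Omega$, each with stabiliser $\Omega$. Let $S$ be the disjoint union of all these $\Theta$-sets. We call its elements \emph{letters} and write the action as $s\mapsto s^\theta$. Let $F$ be the free group on $S$, and put
\[
G=\Theta\ltimes F,\qquad \theta^{-1}s\theta=s^\theta .
\]
Since $2\leq|S|<\infty$, the group $G$ is finitely generated, non-abelian and virtually free.

\begin{defn}
A \emph{partial action} is a finite $\Theta$-set $X\supseteq\kk$, free outside $\kk$, with a partial bijection $x\mapsto xs$ of $X$ for each letter $s$, such that:
\begin{enumerate}[label=(\roman*)]
\item $(xs)\theta=(x\theta)s^\theta$ for all $\theta\in\Theta$, whenever $xs$ is defined;
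\item $a_\Omega$ and $b_\Omega$ fix $N_\Omega$ pointwise for each $\Omega\in\D$.
\end{enumerate}
The graph $\Gamma(X)$ has the $k$-subsets of $X$ as vertices, and an edge $C\to Cs$ labelled $s$ whenever $C\subseteq\dom s$. We call $X$ \emph{acyclic} if $\Gamma(X)$ is a forest and, for each $\Omega\in\D$, the map $a_\Omega$ has no periodic point outside $N_\Omega$.
\end{defn}

By (i), $\Theta$ acts on $\Gamma(X)$, and every letter commutes with its stabiliser. Non-backtracking paths in $\Gamma(X)$ spell reduced words. An \emph{extension} of $X$ is a partial action on a larger $\Theta$-set in which each partial bijection is extended.

\subsection{Stretching a letter}

The first kind of extension is the usual free one, as in \cite{TZ16}.

\begin{defn}
Let $s\in S^{\pm1}$ have stabiliser $\Omega$, let $Z\subseteq X\setminus\dom s$ be $\Omega$-invariant, and let $m\geq1$. To \emph{stretch $s$ by $m$ at $Z$}, adjoin $m$ new points $xt,xt^2,\dots,xt^m$ for each pair $(x,t)$ of the form $(z\theta,s^\theta)$ with $z\in Z$ and $\theta\in\Theta$. Extend $t$ as the notation indicates, and put $(xt^i)\theta=(x\theta)(t^\theta)^i$. If $Z$ is not mentioned, it is $X\setminus\dom s$.
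\end{defn}

An element of $\Theta$ fixing a new point fixes a pair $(x,t)$, so it is conjugate to an element of $\Omega$ fixing a point of $Z$. As $Z$ misses $N_\Omega$, this element is trivial. Thus a stretch is again a partial action.

\begin{lem}\label{stretch}
Stretching preserves acyclicity, and distinct components of $\Gamma(X)$ remain distinct.
\end{lem}
\begin{proof}
No periodic points are created. A stretch by $m$ is a sequence of stretches by $1$, so let $m=1$. A new edge joins some $C\subseteq X$ to $Ct$, where $t$ is a translate of $s$ and $Ct$ contains a new point. The only element of $S^{\pm1}$ defined at that point is $t^{-1}$, so $Ct$ has degree one. We have therefore added only leaves and isolated vertices.
\end{proof}

Let $X$ be acyclic, $a=a_\Omega$, $x\in X\setminus N_\Omega$ and $m\geq|X|$. As $x$ is not periodic, neither $xa^m$ nor $xa^{-m}$ is defined in $X$. Consequently,
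\begin{equation}\label{escape}
\text{after stretching $a$ by $m$, the point $xa^m$ is defined and new, while $xa^{-m}$ is undefined.}
\end{equation}

\subsection{Joining two components}

\begin{prop}\label{join}
Let $X$ be acyclic, let $\Omega\in\D$, and put $N=N_\Omega$. Let $A,B\subseteq X$ be $\Omega$-invariant $k$-sets containing $N$, and let $f\colon A\to B$ be an $\Omega$-equivariant bijection fixing $N$ pointwise. Suppose that the component $T$ of $B$ in $\Gamma(X)$ has stabiliser $\Omega$ in $\Theta$, and that no translate of $T$ contains $A$.

Then $X$ has an acyclic extension in which some word of $F$ induces $f$. Components of $\Gamma(X)$ other than the translates of $T$ remain distinct from one another.
\end{prop}
\begin{proof}
Write $a=a_\Omega$ and $b=b_\Omega$. Form extensions $X\subseteq X_1\subseteq X_2\subseteq X_3$ by stretching
\[
a\text{ by }n=|X|,\qquad\text{then }b\text{ by }1,\qquad\text{then }a\text{ by }m=|X_2|.
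\]
Put $A'=Aa^m$ and $B'=Ba^nba^m$. By \eqref{escape}, the points of $A'\setminus N$ and $B'\setminus N$ lie outside $X_2$, and hence outside $\dom b\cup\im b$. We may therefore extend $b$ by the $\Omega$-equivariant bijection
\[
A'\to B',\qquad xa^m\mapsto (xf)\,a^nba^m\quad(x\in A),
\]
and extend each $b^\theta$ by the translated bijection. Call the resulting partial action $Y$. In $Y$, the word $a^mba^{-m}b^{-1}a^{-n}$ induces $f$. This last step changes no translate of any $a_{\Omega'}$, so it remains to examine the edges that it adds to the forest $\Gamma(X_3)$.

There is one \emph{main} edge $A'\theta\to B'\theta$ for each coset $\Omega\theta$. By Lemma \ref{stretch} and the hypotheses on $T$, the sets $B'\theta$ lie in distinct components of $\Gamma(X_3)$, and none of these components contains a translate of $A'$. Adding the main edges thus gives a forest, in which the components of $\Gamma(X)$ that are not translates of $T$ are still distinct.

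Every other new edge is a translate of an edge $C\to Cb$ with $C\neq A'$. The set $Cb$ contains a point $y\in B'\setminus N$, because the edge is new. Since $|C|=|A'|$, the set $C$ has a point outside $A'$, so $Cb$ also contains a point $z\in X_2\setminus N$.

We follow $y$ backwards along $a$. By \eqref{escape}, the points of $Ba^n\setminus N$ were new in $X_1$. Hence $y_0=ya^{-m}\in Ba^nb\setminus N$ was new in $X_2$, and $y_0\notin\im a$. It follows that the path $y_0a,\dots,y_0a^m=y$, added by the third stretch, misses $A'=Aa^m$. It meets $B'$ only in $y$. It also misses $A'\theta\cup B'\theta$ for $\theta\notin\Omega$, whose points outside $X_2$ lie on paths added for the letter $a^\theta\neq a$. So, in $Y$, the only elements of $S^{\pm1}$ defined at $y$ are $b^{-1}$ and $a^{-1}$, and the only ones defined at the other points of this path are $a^{\pm1}$.

A non-backtracking path that passes from $C$ to $Cb$ is therefore forced to use $a^{-1}$ for its next $m$ steps, for as long as it continues. But $za^{-m}$ is undefined by \eqref{escape}. So the path stops after fewer than $m$ further steps, at a set containing a point $ya^{-j}\notin X_2$. Hence the edge $C\to Cb$ lies on no cycle, and on no non-backtracking path between two subsets of $X$. Both assertions follow.
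\end{proof}

\section{Constructing sharply $\Theta$-transitive actions}\label{s:sets}

\begin{proof}[Proof of Theorem \ref{A}]
Necessity was shown in Proposition \ref{nec}. Let $\Theta$ be robust, and keep the notation of Section \ref{s:ext}.

We first claim that, for any acyclic $X$ and any $k$-set $C\subseteq X$, there is an acyclic extension in which $C$ and $\kk$ lie in the same component. Let $T$ be the component of $C$, and suppose that $\kk\notin T$. As $\kk$ is $\Theta$-invariant, no translate of $T$ contains $\kk$, and we are free to replace $C$ by a translate. The stabiliser $\Omega$ of the tree $T$ fixes a vertex $B\neq\kk$. By Lemma \ref{match}, $\Omega$ is docile, so after translating we have $\Omega\in\D$. The same lemma gives an $\Omega$-equivariant bijection $f\colon\kk\to B$ fixing $N_\Omega$ pointwise. Proposition \ref{join}, with $A=\kk$, proves the claim.

Start with the set $\kk$, on which a letter with stabiliser $\Omega$ acts as the identity map of $N_\Omega$. Its graph has one vertex and, by docility, no edges, so it is acyclic. Given a stage $X$, obtain the next by stretching every element of $S^{\pm1}$ by $1$ in turn, and then applying the claim to each $k$-subset of $X$.

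Let $U$ be the union of the stages. Every letter is a permutation of $U$, and these permutations together with $\Theta$ define an action of $G$. The set $U$ is infinite, since the letter $a_\Omega$ with $\Omega=1$ has no periodic points. The graph $\Gamma(U)$ is a tree, so $F$ acts freely and transitively on the $k$-subsets of $U$. As $G=\Theta F$ and $\Theta$ preserves $\kk$, the stabiliser of $\kk$ in $G$ is exactly $\Theta$. The action is therefore sharply $\Theta$-transitive.
\end{proof}

\begin{rem}
The group $G$ is obtained from $\Theta$ by adjoining, for each $\Omega\in\D$, two generators centralising $\Omega$. For $\Theta=\sym_2$ and $\sym_3$, these are the finitely presented groups of \cite[Corollary B]{dS25}.
\end{rem}

\section{Independence relations and the escape property}\label{s:swir}

In this section, $M$ is a countable, locally finite, ultrahomogeneous structure in which unions of substructures are substructures. Capital letters denote finite substructures, and $AB$ means $A\cup B$.

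\begin{defn}
An \emph{independence relation} on $M$ is an $\Aut(M)$-invariant relation $B\ind_AC$ with the following properties.
\begin{itemize}[leftmargin=3.2em]
\item[(Ex)] For all $A,B,C$, there are images $B'$ of $B$ and $C'$ of $C$, under automorphisms fixing $A$ pointwise, with $B'\ind_AC$ and $B\ind_AC'$.
\item[(Sta)] If $B\ind_AC$ and $B'\ind_{A'}C'$, then any isomorphisms $AB\to A'B'$ and $AC\to A'C'$ that restrict to the same isomorphism $A\to A'$ have an isomorphism as their union.
\item[(Tr)] $B\ind_ACD$ if and only if $B\ind_AC$ and $B\ind_{AC}D$. Likewise, $BD\ind_AC$ if and only if $B\ind_AC$ and $D\ind_{AB}C$.
\item[(Dis)] If $B\ind_AC$, then $B\cap C\subseteq A$.
\end{itemize}
\end{defn}

A SWIR on a relational Fra\"iss\'e structure with strong amalgamation has these properties \cite[Section 2]{KSW26}, and a SIR is a symmetric SWIR. We use two standard examples of SWIRs \cite{Li19}. On the random tournament, independence means that $B\cap C\subseteq A$ and all edges between $B\setminus A$ and $C\setminus A$ point to $C$. On $(\Q,<)$, it means that $x<y$ whenever $x\in B\setminus A$ and $y\in C\setminus A$ lie in the same interval of $\Q\setminus A$.

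By (Tr), independence survives shrinking either side. By (Ex) and (Dis), a point outside $W$ can be moved out of any given finite set by an automorphism fixing $W$ pointwise.

The next definition and lemma recast the construction of repulsive automorphisms in \cite[Theorem 3.12]{KS19}.

\begin{defn}
Let $p$ be an isomorphism between finite substructures of $M$. Put $D_i=\dom p^i$ and $E_i=\im p^i$, with $D_0=E_0=M$. We call $p$ \emph{shift-like} if, for all $i,j\geq0$,
\begin{equation}\tag{$*_{i,j}$}
D_{i+1}\cap E_j\ \ind_{D_{i+1}\cap E_{j+1}}\ D_i\cap E_{j+1}.
\end{equation}
\end{defn}

By (Ex), the identity map of the least substructure of $M$ is shift-like.

\begin{lem}\label{shift}
Let $p$ be shift-like.
\begin{enumerate}[label=(\roman*)]
\item Let $W\supseteq D_1E_1$, and let the partial isomorphism $q$ extend $p$. If $\dom q=W$ and $W\ind_{E_1}Wq$, or if $\im q=W$ and $Wq^{-1}\ind_{D_1}W$, then $q$ is shift-like.
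\item $D_m\ind_{D_m\cap E_m}E_m$ for all $m\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A partial isomorphism carries the sets in its condition $(*_{i+1,j})$ to those in $(*_{i,j+1})$. By ultrahomogeneity, the condition therefore depends only on $i+j$. Condition $(*_{i,0})$ says that $D_{i+1}$ and $D_{i+1}p$ are independent over their intersection.

In the first case, (Dis) gives $W\cap Wq=E_1$. So $(*_{0,0})$ holds for $q$, and $\dom q^{i+1}=D_i$ for $i\geq1$. Thus $(*_{i,0})$ for $q$ is $(*_{i-1,0})$ for $p$. The second case is the mirror image, using $(*_{0,j})$.

(ii) Fix $j<m$. For $i<m$, shrink the left side of $(*_{i,j})$ to $D_m\cap E_j$. Combining these statements by (Tr), for $i=m-1,\dots,0$, gives $D_m\cap E_j\ind_{D_m\cap E_{j+1}}E_{j+1}$. Now shrink the right side to $E_m$, and combine the resulting statements by (Tr) for $j=m-1,\dots,0$.
\end{proof}

\section{Sharply $k$-homogeneous actions from seeds}\label{s:seed}

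Let $M$ be a relational Fra\"iss\'e structure, and let $\Theta\leq\sym_k$ be robust. The following is a variant of the seed actions of \cite{dS25}. We keep the acting group finite by using several copies of $M$; more than one copy is needed only for $k=3$ in Theorem \ref{B}(II).

\begin{defn}\label{seed}
A \emph{seed} consists of disjoint copies $M_1,\dots,M_r$ of $M$, on each of which $\Theta$ acts by automorphisms. Each $M_i$ contains a copy $K_i$ of the $\Theta$-set $\kk$ and is free outside it. We require the following.
\begin{enumerate}[label=(\alph*)]
\item For each docile $\Omega$, each $M_i$ has an ultrahomogeneous expansion $M_{i,\Omega}$ with an independence relation. Its functions are the elements of $\Omega$, and its constants are the points of $N_\Omega\subseteq K_i$. Extra relations are allowed.
\item Each isomorphism class of $k$-element substructures has a \emph{representative} $A$, in some $M_j$, such that $\Theta_A$ induces all of $\Aut(A)$. For every other $B\subseteq M_i$ in the class, $\Omega=\Theta_B$ is docile and some isomorphism $M_{i,\Omega}\to M_{j,\Omega}$ takes $B$ to a translate of $A$.
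\end{enumerate}
\end{defn}

\begin{prop}\label{crit}
If $M$ has a seed, then a finitely generated non-abelian virtually free group acts sharply $k$-homogeneously on $M$. If $\Theta=1$ and $r=1$, then every finitely generated non-abelian free group does.
\end{prop}
\begin{proof}
Our letters are now the directed edges of a finite graph on $\{1,\dots,r\}$. For $\Omega\in\D$, take a loop $a_{i,\Omega}$ at each $i$, and an edge $b_{i,j,\Omega}$ from $i$ to $j$ whenever $M_{i,\Omega}\cong M_{j,\Omega}$, including $i=j$. Each of these \emph{basic} letters has stabiliser $\Omega$ and its own $\Theta$-orbit of parallel letters.

We consider partial actions on finite $\Theta$-subsets $X$ of $U=\bigsqcup_i M_i$ containing every $K_i$. A basic letter from $i$ to $j$ must act as a partial isomorphism $M_{i,\Omega}\to M_{j,\Omega}$, and initially it is defined just on the constants. The vertices of $\Gamma(X)$ are the $k$-sets lying in a single $M_i$. We require that $\Gamma(X)$ be a forest, and that each $a_{i,\Omega}$ be shift-like with no periodic points except the constants.

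A letter or inverse letter starting at $i$ is stretched only at points of $M_i$. With this convention, the proof of Lemma \ref{stretch} applies unchanged. So does that of Proposition \ref{join}, for $A,B$ in a single $M_j$, with $a=a_{j,\Omega}$ and $b=b_{j,j,\Omega}$. We must check that both constructions can be carried out inside $U$.

\emph{Stretching.} Let $s$ be a basic letter from $i$ to $j$. Let $W$ be a substructure of $M_{i,\Omega}$ with $\dom s\subseteq W\subseteq X$, and put $Z=W\setminus\dom s$. By ultrahomogeneity and (Ex), $s$ extends to a partial isomorphism $q$ with domain $W$ and
\[
X\cap M_j\ \ind_{\im s}\ Wq .
\]
By (Dis), $Zq$ misses $X$. Move the $\Omega$-orbits of $Zq$ one at a time, by automorphisms of $M_{j,\Omega}$ fixing $X\cap M_j$ and the orbits already placed, so that they lie in distinct $\Theta$-orbits. These $\Theta$-orbits are free. Adjoining them to $X$, and extending $s$ and its translates by $q$ and its translates, gives a copy of the stretch of $s$ by $1$ at $Z$. Inverse letters are treated in the same way, with the sides of $\ind$ exchanged.

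For a full stretch by $1$, take $W=X\cap M_i$. To stretch $a=a_{i,\Omega}$ by $m$, follow this by $m-1$ steps with $W=\dom a\cup\im a$. By Lemma \ref{shift}(i), $a$ stays shift-like.

\emph{Joining.} Suppose that the map $f$ in Proposition \ref{join} is a partial isomorphism of $M_{j,\Omega}$. In the notation of its proof, put $W=X_2\cap M_j$. In $X_3$ we have $\dom a^m=W$, and $W\cap Wa^m=N$ by \eqref{escape}. Lemma \ref{shift}(ii) gives $W\ind_NWa^m$, whence
\[
\dom b\ind_NA'\qquad\text{and}\qquad\im b\ind_NB'.
\]
The map $A'\to B'$ is a composite of isomorphisms. By (Sta), the extended $b$ is a partial isomorphism.

\emph{Reaching the representatives.} Let $C$ be a vertex of $\Gamma(X)$, with representative $A\subseteq M_j$. We find an extension in which $C$ is connected to a translate of $A$. Adding $\Theta$-orbits to $X$ creates only isolated vertices, so assume that $A\subseteq X$.

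Let $T$ be the component of $C$, and suppose that it contains no translate of $A$. Its stabiliser $\Omega$ fixes a vertex $B$, say in $M_i$, and $\Theta_B=\Omega$. By (b), $\Omega$ is docile, and after translating we have $\Omega\in\D$. By (b) again, the letter $b_{i,j,\Omega}$ exists. Stretch it and replace $B$ by $Bb_{i,j,\Omega}$; by Lemma \ref{stretch}, this preserves our assumptions on $T$. Now $B$ is isomorphic, in $M_{j,\Omega}$, to a translate of $A$, and Proposition \ref{join} applies.

\emph{The limit.} Perform all these tasks in a chain exhausting $U$. Each letter from $i$ to $j$ becomes an isomorphism $M_i\to M_j$, the graph $\Gamma(U)$ is a forest, and each component contains a translate of a representative. Let $F_1$ be the fundamental group of the graph of letters, based at $1$. It is a non-abelian free group of finite rank, and $G=\Theta\ltimes F_1$ acts on $M_1$ by automorphisms.

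Let $e\colon C\to C'$ be an isomorphism of $k$-element substructures of $M_1$. There are $g,g'$, each a path from $1$ followed by an element of $\Theta$, taking $C$ and $C'$ respectively to their representative $A$. The automorphism $g^{-1}eg'$ of $A$ is induced by some $\theta\in\Theta$. Then $g\theta g'^{-1}\in G$ induces $e$.

For uniqueness, let $g\in G$ fix $C$ pointwise. Choose a vertex $B=Cw$ fixed by the stabiliser of the component $T$ of $C$. Write $w^{-1}gw=\theta v$, with $\theta\in\Theta$ and $v$ a reduced word. As $B\theta v=B$, the element $\theta$ preserves $T$, so $B\theta=B$. Then $Bv=B$, and $v=1$ because $T$ is a tree. Thus $\theta$ fixes $k$ points of a single $M_i$, which forces $\theta=1$ and $g=1$.

Finally, if $\Theta=1$ and $r=1$, then $G$ is free of rank two. To obtain any larger finite rank, add further letters which are only ever stretched.
\end{proof}

\section{Constructing seeds}

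Suppose that $M$ is relational with strong amalgamation and has a SIR. We need one consequence of symmetry. Let $Y_1,\dots,Y_q\supseteq X$ satisfy $Y_1\cdots Y_{l-1}\ind_XY_l$ for all $l$. Then the same holds in any order. Indeed, if $P\ind_XQ$ and $PQ\ind_XR$ with $X\subseteq P$, then $P\ind_XR$, $Q\ind_PR$ and $Q\ind_XP$, so $PR\ind_XQ$; hence adjacent terms may be swapped. By (Sta) we obtain:
\begin{itemize}
\item[$(\dagger)$] a permutation of $Y_1\cdots Y_q$ which preserves $X$ and permutes the $Y_l$ by isomorphisms is an automorphism.
\end{itemize}
In particular, $k$ independent copies of any point form a structure with automorphism group $\sym_k$.

Let $K$ be a structure on $\kk$ in the age of $M$, with $\Theta\leq\Aut(K)$. For docile $\Omega$, let $\K_\Omega$ be the class of structures in the age that contain the substructure $N_\Omega$ of $K$, equipped with an action of $\Omega$ by automorphisms which extends the action on $N_\Omega$ and is free elsewhere. The induction step in the next proof is the ``neat extension'' of \cite[Section 11]{dS25}.

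\begin{lem}\label{fraisse}
The action of $\Theta$ on $K$ extends to a copy of $M$, freely outside $K$, so that for each docile $\Omega$ the expansion by the functions $\Omega$ and the constants $N_\Omega$ is the Fra\"iss\'e limit of $\K_\Omega$. Each of these expansions has an independence relation.
\end{lem}
\begin{proof}
By (Sta) and (Dis), each $\K_\Omega$ is closed under independent amalgamation. We build a chain of finite structures in the age, starting from $K$, on which $\Theta$ acts by automorphisms and freely outside $K$. Suppose we are given a stage $X$, a docile $\Omega$, and members $W\subseteq W'$ of $\K_\Omega$ with $W\subseteq X$. Let $Y\in\K_\Omega$ be the independent amalgam of $X$ and $W'$ over $W$.

Induce the free $\Omega$-set $Y\setminus X$ to a free $\Theta$-set. This gives a $\Theta$-set which is the union of translates $Y\theta$, one for each coset $\Omega\theta$, any two of which meet in $X$. Transport the structure of $Y$ to each translate, and amalgamate the translates independently over $X$. By $(\dagger)$, $\Theta$ acts by automorphisms on the result, which we take as the next stage.

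There are countably many such tasks. After performing them all, the union has the extension property for every $\K_\Omega$, so its expansion is the Fra\"iss\'e limit of that class. The case $\Omega=1$ shows that the union is a copy of $M$. Restrict the SIR to substructures of the expansion. Property (Ex) follows from independent amalgamation and the extension property, and the other properties are inherited.
\end{proof}

\section{The main theorem for sharply $k$-homogeneous actions}\label{s:main}

We prove Theorem \ref{B}. In cases (I)--(IV) we exhibit a seed and apply Proposition \ref{crit}. All the groups $\Theta$ used are robust by Example \ref{ex}.

\begin{proof}[Proof of {\rm(I)}]
Take $\Theta=1$, $r=1$ and $M_{1,1}=M$, with arbitrary representatives. Condition (b) holds by rigidity and ultrahomogeneity.
\end{proof}

\begin{proof}[Proof of {\rm(II)}]
Take $\Theta=\sym_k$. If $k=2$, let $K_1$ be any pair with automorphism group $\sym_2$, and let $r=1$. If $k=3$, let $K_1,\dots,K_r$ represent the triples with automorphism group $\sym_3$; by $(\dagger)$, each type of point occurs in one of them. Lemma \ref{fraisse}, applied to each $K_i$, gives $M_i$ and condition (a).

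Each $K_i$ represents its own class. A structure on $\kk$ in any other class has a docile automorphism group $\Omega$, with $|N_\Omega|\leq1$. It thus lies in the class $\K_\Omega$ belonging to some $K_j$. We take its image under an embedding into $M_{j,\Omega}$ as the representative.

Let $B\subseteq M_i$ differ from its representative $A\subseteq M_j$. Then $B\neq K_i$, so $\Omega=\Theta_B$ is docile by Lemma \ref{match}. Hence $\Omega$ is cyclic, generated by some $\omega$. Choose an isomorphism $f\colon B\to A$. The automorphism $f^{-1}\omega f$ of $A$ is induced by an element of $\Theta$ of the same order as $\omega$. In $\sym_2$ and $\sym_3$, such an element has the form $\theta\omega\theta^{-1}$. So $f\theta\colon B\to A\theta$ is an $\Omega$-equivariant isomorphism.

This isomorphism matches the points of $N_\Omega$, if there are any, so $K_i$ and $K_j$ give the same class $\K_\Omega$. By uniqueness and ultrahomogeneity of Fra\"iss\'e limits, $f\theta$ extends to an isomorphism $M_{i,\Omega}\to M_{j,\Omega}$. This is (b).
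\end{proof}

\begin{rem}\label{finite}
The finiteness condition in (II) is necessary. In a sharply $3$-homogeneous action, a triple with automorphism group $\sym_3$ has stabiliser isomorphic to $\sym_3$, and consists of fixed points of the three involutions of that stabiliser. Each involution fixes at most two points, so a finite subgroup is the stabiliser of only finitely many such triples. A finitely generated virtually free group has finitely many conjugacy classes of finite subgroups, and hence finitely many orbits of such triples.
\end{rem}

\begin{proof}[Proof of {\rm(III)}]
Take $\Theta=\langle\tau\rangle=\cyc_3$ and $r=1$. Let $K$ be the cyclic triangle with $x\to x\tau$ for all $x$. As in \cite{dS25}, restrict $\K_\Theta$ to the tournaments in which $x\to x\tau$ for all $x$, and repeat the proof of Lemma \ref{fraisse} with the SWIR of the random tournament. Symmetry was used only to amalgamate the translates of $Y$, and there is more than one translate only when $\Omega=1$. In that case, direct all edges from $Y\tau^l\setminus X$ to $Y\tau^{l+1}\setminus X$, for $l\in\Z/3\Z$. This gives (a).

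Take $K$ and any transitive triple as representatives. A triple with non-trivial stabiliser is a $\Theta$-orbit, and so is isomorphic to $K$ in $\K_\Theta$. Thus (b) follows from ultrahomogeneity.
\end{proof}

\begin{proof}[Proof of {\rm(IV)}]
For $k=1$, the regular action on $(\Q,<)$ given by (I) serves for every reduct. For $k=2$, an action for the circular order is sharply $2$-transitive, and so also serves for the separation relation. In the remaining cases, take $r=1$ and the following models.
\begin{itemize}
\item Betweenness: $M=\Q$ for odd $k$ and $M=\Q\setminus\{0\}$ for even $k$. The group $\Theta$ is generated by $x\mapsto-x$, and $K$ is any invariant $k$-set.
\item Circular order: $M=\Q/\Z$. The group $\Theta=\cyc_k$ is generated by $x\mapsto x+1/k$, and $K=\frac1k\Z/\Z$.
\item Separation, for odd $k\geq3$: $M$ consists of the elements of odd order in $\Q/\Z$. The group $\Theta=\dih_k$ is generated by $x\mapsto x+1/k$ and $x\mapsto-x$, and $K=\frac1k\Z/\Z$.
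\end{itemize}
In each case $\Theta$ acts freely outside $K$, we have $\Aut(K)=\Theta$, and all $k$-sets are isomorphic to $K$.

For $\Omega\leq\Theta$, choose an open interval or arc $I$ of $M$ whose images under $\Omega$ partition $M\setminus N_\Omega$. On the line, take $M$ or its positive half. For a group of $d$ rotations, take an arc of length $1/d$ with irrational ends. For a group containing reflections of the circle, take the arc between two consecutive points of $\mathbb{R}/\Z$ fixed by its reflections.

Form $M_{1,\Omega}$ by naming $I$ and its linear order, as well as $\Omega$ and $N_\Omega$. Every automorphism of $(I,<)\cong(\Q,<)$ extends uniquely, by equivariance, to an automorphism of $M_{1,\Omega}$. The finite substructures of $M_{1,\Omega}$ correspond to the finite subsets of $I$. So $M_{1,\Omega}$ is ultrahomogeneous and inherits the SWIR of $(\Q,<)$, giving (a). By Lemma \ref{match}, any $\Omega$-invariant $k$-set contains $N_\Omega$, and so meets $I$ in as many points as $K$ does. This gives (b), with representative $K$.

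For even $k\geq4$, a sharply $k$-homogeneous action on the separation structure would be sharply $\dih_k$-transitive. This is excluded by Theorem \ref{A} and Example \ref{ex}.
\end{proof}

\begin{proof}[Proof of {\rm(V)}]
A $k$-hypertournament selects, on each $k$-set, one of the two classes of orderings modulo even permutations. The generic one is the countable one in which every one-point extension of every finite substructure is realised. Run the construction of Section \ref{s:sets} with $\Theta=\alt_k$. The $G$-orbit $R$ of $(0,\dots,k-1)$ is then a $k$-hypertournament on $U$, on which $G$ acts sharply $k$-homogeneously. We add steps to make $R$ generic.

At each stage $X$, consider in turn each of the finitely many ways to prescribe an orientation of every set $W\cup\{y\}$, where $W$ is a $(k-1)$-subset of $X$ and $y$ is a new point. Adjoin a free $\Theta$-orbit $y\Theta$ on which no letter is defined. The sets $W\cup\{y\}$ are isolated vertices lying in distinct free $\Theta$-orbits. Apply Proposition \ref{join} to them one after another, with $\Omega=1$, $A=\kk$, and a bijection $f\colon\kk\to W\cup\{y\}$ of the prescribed parity. The last sentence of that proposition ensures that its hypotheses still hold for the sets not yet treated. The point $y$ then realises the prescribed extension, so $(U,R)$ is generic.
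\end{proof}

\end{document}
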